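# Freezing transitions in the ultraslow relaxation of defects with shared aging clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In log-aging diffusion, a defect leaves a site at the next tick of a heavy-tailed local clock. The known laws for the survival of a target among many such defects give every defect a new clock at every step. We solve the target problem when each site keeps one clock, shared by all defects, at every density $c$ and in every dimension $d$. For $d\le2$ the form of the decay is unchanged. For $d\ge3$ the survival probability decays as $(t_0/t)^{\kappa(c)+o(1)}$, and we prove an exact variational formula for $\kappa$. The exponent is proportional to $c$ only at low density. Above a finite density it equals $2d\alpha$, where $\alpha$ is the tail index of the clocks. On the cubic lattice there are exactly six first-order transitions, at each of which one more neighbor of the target freezes.

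---

Relaxation that is logarithmic in time occurs in electron glasses, crumpled sheets and frictional contacts [1–3]. A classical route from microscopic motion to a relaxation function is the target problem, in which a dipole relaxes when the first mobile defect reaches it [4,5]. The fraction of unrelaxed dipoles is then the survival probability $\phi(t)$ of a target in a gas of random walkers.

Lomholt et al. [6] showed that local aging clocks produce logarithmic kinetics. A walker that reaches a new state at time $s$ waits for a time $w$ with density

$$\psi_1(w|s)=\frac{\sin\pi\alpha}{\pi}\frac{s^\alpha}{w^\alpha(s+w)},\qquad 0<\alpha<1. \tag{1}$$

Starting at $t_0$, it makes about $\ell/u(\alpha)$ jumps by time $t$, where $\ell=\ln(t/t_0)$ and $u(\alpha)=\Gamma'(1)-\Gamma'(\alpha)/\Gamma(\alpha)$. Li, Liu and Xie [7] applied this process to the target problem, picturing defects as passengers who wait for buses. At defect density $c$, their results give

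$$\phi\sim e^{-c\sqrt{8\ell/\pi u(\alpha)}}\quad(d=1),\qquad \phi\sim(t_0/t)^{0.659\,c/u(\alpha)}\quad(d=3). \tag{2}$$

Later work developed the rare-event statistics, response and first-passage laws of the same process [8,9].

Equation (2) treats all waits as fresh draws from Eq. (1). A bus stop, however, has one timetable. A returning passenger meets the same timetable again, and a long interruption delays everyone at the stop. Reference [9] notes that correlations due to spatial disorder lie outside its construction. Target survival has been solved for independent walkers [5,10,11] and studied for walkers with exclusion [12]. A common environment is known to alter the fastest passage time of many searchers in one dimension [13,14]. We know of no solution of the target problem with shared aging clocks.

Here we keep both the memory of each clock and the correlations between defects, and determine the leading asymptotics of $\ln\phi$. In three dimensions, linearity in $c$ holds only on the first of seven branches. On the other six, survival is dominated by targets whose neighboring clocks have stopped. Complete proofs are in the Supplement Materials.

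## Logarithmic relaxation through shared clocks

Each site of $\mathbb Z^d$ carries an independent *timetable*. This is the scale-free limit of a renewal process started at time $0$ with interval density $\sim w^{-1-\alpha}$, that is, the closed range of an $\alpha$-stable subordinator. Equation (1) is exact for this timetable.

At time $t_0$, each site other than the origin holds an independent Poisson number of defects with mean $c$. A defect leaves its site at the next tick there and moves to a uniformly chosen neighbor, independently of the other defects. The target at the origin survives until a defect arrives.

We write $\phi_\omega(t)$ for the survival probability given the timetables $\omega$, and $\phi(t)$ for its average. The average is the macroscopic relaxation function. Indeed, if defects are placed on all sites, the spatial ergodic theorem shows that the fraction of unvisited sites in a single infinite sample is $e^{-c}\phi(t)$.

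Two quantities enter the solution. The first is the logarithmic time per jump of one defect, $u_d=\lim_n n^{-1}\ln(T_n/t_0)$, where $T_n$ is the time of its $n$th jump. The second is defined for a finite set $A\subset\mathbb Z^d\setminus\{0\}$. It is the probability $\gamma(A)$ that a simple random walk leaving the origin never enters $A\cup\{0\}$. We put $\gamma_k=\inf_{|A|=k}\gamma(A)$, so that $\gamma_0$ is Pólya's escape probability. The limit $u_d$ exists and is positive, and

$$\gamma_0\,u(\alpha)\le u_d\le u(\alpha). \tag{3}$$

**Theorem 1.** For all $0<\alpha<1$ and $c>0$, as $t/t_0\to\infty$,

$$-\ln\phi(t)\sim\begin{cases}c\sqrt{8\ell/(\pi u_1)},&d=1,\\[2pt] \pi c\,\ell/(u_2\ln\ell),&d=2,\\[2pt] \kappa(c)\,\ell,&d\ge3,\end{cases} \tag{4}$$

where the ratio of the two sides tends to one and

$$\boxed{\ \kappa(c)=\min_{A}\Big[\alpha|A|+\frac{c}{u_d}\,\gamma(A)\Big].\ } \tag{5}$$

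The function $\kappa$ is concave and piecewise linear, with at most $2d$ kinks. It equals $c\gamma_0/u_d$ for small $c$ and $2d\alpha$ for all sufficiently large $c$.

The two terms in Eq. (5) are competing costs. A site stays silent from $t_0$ to $t$ with probability of order $e^{-\alpha\ell}$. A silent site holds every defect that enters it, so a silent set $A$ lowers the mean number of defects reaching the target to $c\gamma(A)\ell/u_d$.

The theorem states that no other fluctuation of the timetables does better. This includes silent sets that change with time and collective slowdowns far from the target. For $d\le2$ the mean number of arrivals is $o(\ell)$, so permanent silence never pays.

Dominance by rare regions is familiar from trapping by static absorbers [15], where the optimal region grows with time. Here it consists of at most $2d$ sites and changes abruptly with the density.

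## Freezing transitions revealed by the survival exponent

Let $G(x)$ be the mean number of visits to $x$ by a simple random walk on $\mathbb Z^3$ started at the origin. Put $g_0=G(0)$, $g_1=g_0-1$ and $\delta=g_1-G(1,1,0)$.

**Theorem 2.** Let $d=3$. For $k\le5$, the escape probability $\gamma_k$ is attained by $k$ neighbors of the origin, arranged in as many opposite pairs as possible, and

$$\frac1{\gamma_k}=g_0+\frac{g_1}{\delta}\frac{z_k}{1-z_k},\qquad z_k=\begin{cases}k/6,&k\text{ even},\\ (k-1)/6+\delta/(1+\delta),&k\text{ odd}.\end{cases} \tag{6}$$

Also $\gamma_6=0$. Define $c_k=\alpha u_3/(\gamma_{k-1}-\gamma_k)$ for $1\le k\le6$, with $c_0=0$ and $c_7=\infty$. These densities are strictly increasing, and

$$\kappa(c)=\alpha k+c\,\gamma_k/u_3\qquad\text{for }c_k\le c\le c_{k+1}. \tag{7}$$

| Frozen neighbors $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $\gamma_k$ | 0.6595 | 0.4919 | 0.3436 | 0.2386 | 0.1410 | 0.0691 | 0 |
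| $c_k/(\alpha u_3)$ | 0 | 5.969 | 6.742 | 9.525 | 10.244 | 13.904 | 14.474 |

The slope of $\kappa$ jumps at each $c_k$, and the ratios $c_k/c_1$ do not depend on $\alpha$. Since $u(\alpha)\sim\pi^2(1-\alpha)/6$ as $\alpha\to1$, Eq. (3) shows that the whole cascade moves to low density in this limit.

The next result shows that the surviving targets do have frozen neighbors, and that such targets are atypical.

**Theorem 3.** Let $d\ge3$ and $c>0$.

(i) The exponent of a typical target remains linear: $-\ell^{-1}\ln\phi_\omega(t)\to c\gamma_0/u_d$ in probability.

(ii) Fix a finite set $B$ of nonzero sites that contains all minimizers of Eq. (5). Cut $(t_0,t]$ into $\lceil\sqrt\ell\,\rceil$ blocks of equal logarithmic length. Conditionally on survival, the fraction of blocks in which the silent sites of $B$ form a minimizer tends to one in probability.

## DISCUSSION

The independent-defect exponent is a limit of Eq. (5). Suppose that each site has $J$ timetables and that a defect picks one at random on each arrival. The formula continues to hold, with $A$ a set of clocks, and the plateau becomes $2dJ\alpha$. As $J\to\infty$ at fixed $c$, the exponent tends to $c\gamma_0/u(\alpha)$, as in Eq. (2). For finite $J$, adding defects cannot speed up relaxation beyond the plateau. The density dependence of the exponent therefore tests whether clocks belong to sites or to defects.

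Our results concern the leading order of $\ln\phi$ for scale-free timetables. The constant $u_d$ is characterized and bounded but not found in closed form, and the minimization is carried out explicitly only for $d=3$.

---

# Supplement Materials

## TIMETABLES AND TIME INVERSION

We use three standard properties of a timetable [16].

**(T1)** Its law is scale invariant, and a fixed $s>0$ is almost surely not a tick. It starts afresh at the first tick after a stopping time. The wait from a fixed time $s$ has density (1). Integrating Eq. (1), the probability of no tick in $(t_0,t]$ is at least $\frac{\sin\pi\alpha}{\pi\alpha}e^{-\alpha\ell}$.

**(T2)** Given the past up to $s$, with last tick at $g<s$, the probability of no tick in $(s,s']$ is $[(s-g)/(s'-g)]^\alpha$. This is at most $(s/s')^\alpha$.

**(T3)** The law of the positive ticks is invariant under $s\mapsto1/s$. This holds because the timetable is the zero set of a Bessel process of dimension $2-2\alpha$, which is invariant under time inversion [17].

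Let $X_0=0,X_1,\ldots$ be a simple random walk independent of the timetables, called the *route*. We write $\mathbf E_X,\mathbf P_X$ for averages over the route alone, and $\mathbb E,\mathbb P$ for full averages.

Place a walker on $X_1$ at time $T_0=t_0$. Let it follow the route, leaving $X_n$ at the first tick $T_n$ after $T_{n-1}$. Define

$$S_n=\ln(T_n/t_0),\qquad N(\ell)=\max\{n:S_n\le\ell\},\qquad \tau_A=\min\{n\ge1:X_n\in A\cup\{0\}\}.$$

Write $\tau=\tau_\emptyset$, and note that $\gamma(A)=\mathbf P_X(\tau_A=\infty)$.

An arrival time is either the starting time or an endpoint of a gap in another site's timetable. There are countably many of these, so almost surely no arrival coincides with a tick of the site entered.

**Lemma 1.** We have $\phi_\omega(t)=e^{-cM}$, where

$$M=\mathbf E_X\min\{N(\ell),\tau-1\} \tag{S1}$$

is evaluated in the timetables inverted by $s\mapsto t_0t/s$.

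*Proof.* Given $\omega$, the defects are independent. The number that reach the origin by time $t$ is therefore Poisson with mean $cM$. Here $M$ is the sum of the weights $(2d)^{-n}$ over all paths $x_n,\ldots,x_1,0$ with $n\ge1$ and $x_i\ne0$ that are completed by time $t$.

Taking the earliest tick at each site is optimal. Hence, almost surely, a path is completed if and only if there are times

$$t_0<s_n<\cdots<s_1<t,\qquad s_i\text{ a tick of }x_i.$$

Inversion maps $(t_0,t)$ onto itself and reverses the order. The condition becomes that a walker following $x_1,x_2,\ldots$ makes $n$ jumps by time $t$ in the inverted timetables. Thus $M=\sum_{n\ge1}\mathbf P_X(\tau>n,\,N(\ell)\ge n)$, which is Eq. (S1). ∎

Path reversal is the classical tool for the range of a walk [18], and it also underlies the potlatch–smoothing duality [19]. By (T1) and (T3), the inverted timetables have the original law. We work with them from now on.

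## INTERNAL TIME OF ONE WALKER

**Lemma 2.**

(a) Almost surely $S_n/n\to u_d=\inf_n\mathbb ES_n/n$, and Eq. (3) holds.

(b) $N(\ell)$ is bounded by a sum of $\lfloor\ell\rfloor+1$ independent, identically distributed variables of finite variance. Consequently $u_d>0$, and $N(\ell)/\ell\to1/u_d$ almost surely and in $L^1$.

(c) For $0<v<1/u_d$ there are $\theta,C>0$ such that $\mathbb E\,e^{\theta[v\ell-N(\ell)]}\le C$ for all $\ell\ge0$.

*Proof.* Let $\sigma_n$ be the time of the walker's previous departure from $X_n$, with $\sigma_n=0$ at a first visit. Before step $n$, the timetable of $X_n$ has been inspected only up to $\sigma_n$, where it starts afresh. By (T1),

$$w_n:=T_n-T_{n-1}=\xi_n\,(T_{n-1}-\sigma_n), \tag{S2}$$

where the $\xi_n$ have density $\psi_1(\cdot|1)$ and are independent of each other and of the route. The variable $\ln(1+\xi_n)$ has mean $u(\alpha)$ [6] and finite exponential moments of order below $\alpha$.

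(a) Fix $m$. Let $T'_n,w'_n$ solve Eq. (S2) for the shifted data $(X_{m+n},\xi_{m+n})_{n\ge1}$, with $T_0'=1$. We show by induction that $w_{m+n}\le T_mw'_n$.

If the previous visit to $X_{m+n}$ has index greater than $m$, the brackets in the two recursions are sums of corresponding waits. Otherwise the original bracket is at most $T_{m+n-1}\le T_mT'_{n-1}$, and the shifted one equals $T'_{n-1}$. The claim follows in both cases, and gives

$$S_{m+n}\le S_m+\ln T'_n. \tag{S3}$$

The last term is a copy of $S_n$ independent of $S_m$. Kingman's subadditive ergodic theorem [20] gives the limit, and $u_d\le\mathbb ES_1=u(\alpha)$.

Each step is a first visit with probability at least $\gamma_0$, and then adds $\ln(1+\xi_n)$ to $S_{n-1}$. Hence $u_d\ge\gamma_0u(\alpha)$.

(b) Put $n_0=0$ and $w_0=t_0$. Let $n_{i+1}$ be the first $n>n_i$ such that $\xi_n\ge3$ and $X_n\notin\{X_{n_i},\ldots,X_{n-1}\}$. At that step the bracket in Eq. (S2) is at least $w_{n_i}$, so $w_{n_{i+1}}\ge3w_{n_i}$. Therefore $S_{n_i}\ge i$ and $N(\ell)\le n_{\lfloor\ell\rfloor+1}$.

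The increments $n_{i+1}-n_i$ are independent and identically distributed. In $n$ steps the route finds at least $n^{1/3}$ new sites, except with probability $e^{-\mathrm{const}\cdot n^{1/3}}$. Each new site has a fixed positive chance of $\xi\ge3$, so the increments have all moments.

It follows that $u_d\ge1/\mathbb En_1>0$ and that $N(\ell)/\ell$ is bounded in $L^2$ for $\ell\ge1$. Part (a) now gives both limits.

(c) Choose $k$ with $v\,\mathbb ES_k<k$. Since $S_k\le\sum_{i\le k}\ln(1+\xi_i)$, we have $\mathbb Ee^{\theta(vS_k-k)}<1$ for small $\theta>0$. Iterating Eq. (S3) over blocks of length $k$ gives $\sum_n\mathbb Ee^{\theta(vS_n-n)}<\infty$. Finally, $\ell<S_{N(\ell)+1}$ implies

$$e^{\theta[v\ell-N(\ell)]}\le e^\theta\sum_ne^{\theta(vS_n-n)}.\qquad∎$$

## SURVIVAL PROBABILITY

We now prove Theorem 1, writing $N=N(\ell)$.

### 1D and 2D results

Let $R_n$ be the number of new sites found in $n$ jumps. Its mean is

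$$r(n)=\sum_{k=1}^n\mathbf P_X(\tau>k),$$

which is asymptotic to $\sqrt{8n/\pi}$ for $d=1$ and to $\pi n/\ln n$ for $d=2$ [18]. The Markov property gives $\mathbb ER_n^2\le r(n)+2r(n)^2$.

Before inversion, $M$ is the sum over $x\neq0$ of the probability that a defect from $x$ reaches the origin by time $t$. Translation invariance therefore gives $\mathbb EM=\mathbb ER_N$. With $n_+=\lceil(1+\varepsilon)\ell/u_d\rceil$ and a large constant $K$,

$$\mathbb ER_N\le r(n_+)+\mathbb E[R_{\lceil K\ell\rceil};\,N>n_+]+\mathbb E[N;\,N>K\ell].$$

The second term is $o(r(n_+))$ by the Cauchy–Schwarz inequality, since $\mathbb P(N>n_+)\to0$. The third is $O(1)$ by Lemma 2(b) and Chebyshev's inequality. Jensen's inequality then yields $-\ln\phi\le[1+o(1)]\,c\,r(n_+)$.

Conversely, let $n_-=\lfloor(1-\varepsilon)\ell/u_d\rfloor$. Equation (S1) gives

$$M\ge r(n_-)-n_-\mathbf P_X(N<n_-).$$

By Lemma 2(c), the last term has mean at most $C\ell e^{-a\ell}$ for some $a>0$. Markov's inequality gives

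$$\phi\le e^{-c[r(n_-)-1]}+C\ell e^{-a\ell}.$$

The first term dominates because $r(n_-)=o(\ell)$. Letting $\varepsilon\to0$ proves Eq. (4) for $d\le2$.

### The variational problem for $d\ge3$

Write $F(A)=\alpha|A|+c\gamma(A)/u_d$. Taking all neighbors of the origin gives $\kappa\le2d\alpha$.

Adding a site $y$ to $A$ lowers $\gamma(A)$ by at most the probability of hitting $y$, which tends to zero as $|y|\to\infty$. Removing a sufficiently distant site therefore lowers $F$ by at least $\alpha/2$. Hence only finitely many sets have $F(A)<\kappa+\alpha/2$. In particular, the minimum is attained, and there is an $\eta>0$ such that every other set has $F(A)\ge\kappa+\eta$.

Clearly $\kappa(c)=\min_{k\le2d}(\alpha k+c\gamma_k/u_d)$. This is concave and piecewise linear, with at most $2d$ kinks, and $k=0$ is optimal for $c\le\alpha u_d$.

For the plateau we need $\gamma_k>0$ when $k<2d$. A set of $k$ sites misses some coordinate half-axis. The walk can follow this half-axis far out and then escape, so $\gamma(A)>0$. Along any sequence of $k$-site sets, pass to a subsequence in which each site is either fixed or tends to infinity. The latter sites do not affect the limit of $\gamma$, so the limit is positive.

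### Lower bound for $d\ge3$

Fix $A$, and let $\mathcal F$ be the event that no site of $A$ ticks in $(t_0,t]$. On $\mathcal F$ the walker stops on entering $A$, so

$$M=\mathbf E_X\min\{N,\tau_A-1\}.$$

The right side involves only timetables outside $A$, and is thus independent of $\mathcal F$. By Lemma 2(b), its mean is $[\gamma(A)/u_d+o(1)]\ell$. Jensen's inequality and (T1) give

$$\phi\ge\mathbb P(\mathcal F)\,e^{-c[\gamma(A)/u_d+o(1)]\ell}\ge e^{-[F(A)+o(1)]\ell}. \tag{S4}$$

### Upper bound for $d\ge3$

Fix $0<v<1/u_d$ and $\varepsilon>0$, and take $\theta,C$ from Lemma 2(c). An integer $m$, independent of $\ell$, will be chosen below. Put

$$n=\lceil\sqrt\ell\,\rceil,\qquad b=\ell/n,\qquad \Lambda=\{x:0<|x|_1\le m\}.$$

For $1\le j\le n$, let $A_j$ be the set of sites in $\Lambda$ with no tick during the block $((j-1)b,jb]$ of logarithmic time.

For $0\le j\le n$, place an auxiliary walker on $X_{m+1}$ at logarithmic time $jb$. Let $N_j$ be the number of jumps it makes along the remaining route by logarithmic time $\ell$. Define

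$$\Delta=\max_{0\le j\le n}\,[v(\ell-jb)-N_j]\ge0,\qquad\bar\Delta=\mathbf E_X\Delta.$$

**Step 1: a deterministic inequality.** Let $j_*$ be the first $j$ with $S_m\le jb$, and put $j_*=n$ if there is none. An earlier start never delays a walker, so

$$N\ge vb(n-j_*)-\Delta.$$

Consider a block $j\le j_*$ for which $\tau_{A_j}=\infty$. At its start, the walker occupies one of $X_1,\ldots,X_m$. That site lies in $\Lambda\setminus A_j$, so it ticks during the block, and one of the first $m$ jumps occurs there.

There are at most $m$ such blocks. Hence

$$n-j_*\ge\sum_{j=1}^n\mathbf 1[\tau_{A_j}=\infty]-m.$$

If $\tau=\infty$, then $\min\{N,\tau-1\}=N$. If $\tau<\infty$, all the indicators vanish. In both cases,

$$\min\{N,\tau-1\}\ge vb\sum_j\mathbf 1[\tau_{A_j}=\infty]-vbm-\Delta.$$

Averaging over the route gives

$$M\ge vb\sum_{j=1}^n\gamma(A_j)-vbm-\bar\Delta. \tag{S5}$$

**Step 2: later delays are too costly.** We use Finner's inequality [21], in the way it is used for concentration in [22]. Suppose that finitely many functions $f_i\ge0$ each depend on a subset of a finite family of independent variables. Suppose also that the weights $a_i>0$ of the functions using any one variable sum to at most one. Then

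$$\mathbb E\prod_if_i^{a_i}\le\prod_i(\mathbb Ef_i)^{a_i}.$$

The quantity $\Delta$ depends only on the sites $X_{m+1},\ldots,X_{m+\lceil v\ell\rceil}$ and their timetables. Only finitely many routes therefore need be distinguished. The probability that a given site is among these is at most

$$p_m=\sum_{i>m}\max_x\mathbf P_X(X_i=x)=O(m^{1-d/2}).$$

Apply the inequality with one function $e^{\theta\Delta}$ for each route, with weight equal to the route's probability divided by $p_m$. Then use concavity of the logarithm:

$$\mathbb Ee^{\theta\bar\Delta/p_m}\le\big(\mathbb Ee^{\theta\Delta}\big)^{1/p_m}\le[C(n+1)]^{1/p_m}.$$

The last step uses Lemma 2(c), since $N_j$ has the law of $N(\ell-jb)$ by scale invariance.

Choose $m$ so large that $\theta\varepsilon/p_m>2d\alpha+1$. For large $\ell$, Markov's inequality gives

$$\mathbb P(\bar\Delta>\varepsilon\ell)\le e^{-(2d\alpha+1)\ell}. \tag{S6}$$

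**Step 3: summing over silent sets.** Apply (T2) block by block at each site. A prescribed pattern $(A_1,\ldots,A_n)$ has probability at most $\exp(-\alpha b\sum_j|A_j|)$, and there are $2^{|\Lambda|n}=e^{o(\ell)}$ patterns.

Moreover, $\alpha|A|+cv\gamma(A)\ge F(A)-c(1/u_d-v)$ and $vbm=o(\ell)$. Equations (S5) and (S6) therefore give

$$\phi\le e^{[c\varepsilon+c(1/u_d-v)+o(1)]\ell}\max_{(A_j)}e^{-b\sum_jF(A_j)}+e^{-(2d\alpha+1)\ell}. \tag{S7}$$

The maximum is at most $e^{-\kappa\ell}$, and $\kappa\le2d\alpha$. Let $\ell\to\infty$, and then let $\varepsilon\to0$ and $v\uparrow1/u_d$. Together with Eq. (S4), this proves Theorem 1. ∎

## TYPICAL AND SURVIVING TARGETS

We prove Theorem 3.

(i) The variable $M$ does not depend on $c$. Apply Theorem 1 at a density small enough that $\kappa=c\gamma_0/u_d$. Then

$$\mathbb P\big(M\le(1-\varepsilon)\gamma_0\ell/u_d\big)\le e^{(1-\varepsilon)\kappa\ell}\phi\to0.$$

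Equation (S1) and Lemma 2(b) also give $\mathbb EM/\ell\to\gamma_0/u_d$. Since $M\ge0$, these two facts imply $M/\ell\to\gamma_0/u_d$ in probability.

(ii) Inversion only reverses the order of the blocks. Take $m$ large enough that $B\subset\Lambda$. If $A_j\cap B$ is not a minimizer, then neither is $A_j$.

If this happens in at least $\zeta n$ blocks, then $b\sum_jF(A_j)\ge(\kappa+\zeta\eta)\ell$. Restrict Step 3 to these patterns, and choose $\varepsilon$ and $v$ so that $c\varepsilon+c(1/u_d-v)<\zeta\eta$. By Eq. (S4), their contribution is $o(\phi)$. ∎

## FROZEN SETS ON THE CUBIC LATTICE

We prove Theorem 2. The required values of $G$ are known exactly [23]. In our normalization they are:

| $x$ | 000 | 100 | 110 | 111 | 200 | 210 | 211 | 220 | 300 |
|---|---|---|---|---|---|---|---|---|---|
| $G(x)$ | 1.516386 | 0.516386 | 0.331149 | 0.261470 | 0.257336 | 0.215590 | 0.191792 | 0.168331 | 0.165271 |

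Put $g_2=G(1,1,0)$ and $g_3=G(2,0,0)$. Harmonicity at a neighbor of the origin gives $g_0-2g_2+g_3=6\delta$. Also $g_0-g_2=1+\delta$.

Let $|A|\le5$, and suppose that $A$ contains $k$ neighbors $a$ of the origin and $j$ other sites $y$. For $x\in A\cup\{0\}$, let $\mu_x$ be the probability that a walk from $x$ never returns to $A\cup\{0\}$. Put $\mu_x=0$ elsewhere. Then $\mu_0=\gamma(A)$, and decomposition at the last visit gives

$$\sum_{x'}G(x-x')\mu_{x'}=1\qquad(x\in A\cup\{0\}).$$

Set $Q=\sum_a\mu_a$ and $Y=\sum_yG(y)\mu_y$. The equation at the origin, and its difference from the equation at $a$, read

$$g_0\mu_0+g_1Q+Y=1, \tag{S8}$$

$$(1+\delta)\mu_a-(g_2-g_3)\mu_{-a}=\mu_0+\delta Q+\sum_y[G(y)-G(y-a)]\mu_y. \tag{S9}$$

### Sets of neighbors

Suppose $j=0$. Equation (S9) gives $\mu_a=(\mu_0+\delta Q)/(6\delta)$ if $-a\in A$, and $\mu_a=(\mu_0+\delta Q)/(1+\delta)$ otherwise.

Thus $\delta Q=z(\mu_0+\delta Q)$, where each paired site contributes $1/6$ to $z$ and each unpaired site contributes $\delta/(1+\delta)$. Substituting in Eq. (S8),

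$$\frac1{\gamma(A)}=g_0+\frac{g_1}{\delta}\frac z{1-z}.$$

Since $\delta/(1+\delta)=0.156287<1/6$, the best arrangement has as many pairs as possible. This gives the values in Eq. (6).

### Other sets

Suppose $j\ge1$, so that $k\le4$. Put $D(y)=\sum_a[G(y)-G(y-a)]$. Summing Eq. (S9) over $a$, and using $\sum_a\mu_{-a}\le Q$, gives

$$(6-k)\delta Q\le k\mu_0+\sum_yD(y)\mu_y. \tag{S10}$$

Both $D$ and $G$ are harmonic for $|y|_1\ge2$ and vanish at infinity. By the maximum principle, a bound $D\le\rho_kG$ on the shell $|y|_1=2$ extends to all $|y|_1\ge2$.

That shell has two types of site. As $a$ runs over the six neighbors, the positive values of $1-G(y-a)/G(y)$, rounded up, are:

- for type 110, $0.3490$ twice and $0.2105$ twice;
- for type 200, $0.3578$ once and $0.1623$ four times.

Summing the $k$ largest, we may take $\rho_0,\ldots,\rho_4=0,\ 0.3578,\ 0.6980,\ 0.9085,\ 1.1190$. Equations (S8) and (S10) now give

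$$\gamma(A)\ge\frac{1-\lambda_kY}{\beta_k},\qquad\lambda_k=1+\frac{g_1\rho_k}{(6-k)\delta},\qquad\beta_k=g_0+\frac{g_1k}{(6-k)\delta}. \tag{S11}$$

It remains to bound $Y$. Deleting other sites from $A$ can only increase $\mu_y$. Comparison with the two-point set $\{0,y\}$ gives

$$G(y)\mu_y\le\frac{G(y)}{g_0+G(y)}.$$

This is at most $0.1793$ for type 110. For every other $y$, the maximum principle gives $G(y)\le G(1,1,1)$, and the bound is at most $0.1471$.

Two distinct sites $y,y'$ of type 110 differ by a vector of type 110, 200, 211 or 220. Solving the equations for the three-point set $\{0,y,y'\}$ gives

$$g_2(\mu_y+\mu_{y'})\le\frac{2g_2(g_0-g_2)}{g_0[g_0+G(2,2,0)]-2g_2^2}<0.3362.$$

Every other pair contributes at most $0.1793+0.1471<0.3362$. Averaging over pairs yields $Y\le0.1681j$ for $j\ge2$, while $Y\le0.1793$ for $j=1$.

Inserting these bounds in Eq. (S11) gives the following lower bounds on $\gamma(A)$. The constants are rounded up and the bounds are rounded down.

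| $k$ | $\lambda_k$ | $\beta_k$ | $k+j=1$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|
| 0 | 1 | 1.517 | 0.541 | 0.437 | 0.326 | 0.215 | 0.105 |
| 1 | 1.200 | 2.074 | | 0.378 | 0.287 | 0.190 | 0.093 |
| 2 | 1.487 | 2.911 | | | 0.251 | 0.171 | 0.085 |
| 3 | 1.845 | 4.305 | | | | 0.155 | 0.088 |
| 4 | 2.560 | 7.092 | | | | | 0.076 |
| Eq. (6) | | | 0.4919 | 0.3436 | 0.2386 | 0.1410 | 0.0691 |

Every bound exceeds the value in the last row, so the optimal sets consist of neighbors. The differences $\gamma_{k-1}-\gamma_k$ for $k=1,\ldots,6$ are

$$0.16752,\quad0.14832,\quad0.10499,\quad0.09762,\quad0.07192,\quad0.06909.$$

They decrease strictly. Each of the seven lines $\alpha k+c\gamma_k/u_3$ is therefore minimal on a nonempty interval, which proves Eq. (7). ∎

## SEVERAL CLOCKS PER SITE

Let $d\ge3$, with $J$ timetables at each site. The route now also records the clock chosen at each step. The time $\sigma_n$ refers to the previous use of that clock, and $A$, $A_j$ and $\Lambda$ become sets of clocks. With these readings, Lemmas 1 and 2 and the two bounds on $\phi$ go through unchanged, with a constant $u_{d,J}$ and with $2dJ\alpha$ in place of $2d\alpha$. The plateau is reached because fewer than $2dJ$ clocks cannot silence a site on every half-axis.

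The mean number of visits to any site is at most $1/\gamma_0$. The clock chosen at a given step has therefore been used before with probability at most $1/(\gamma_0J)$. The argument for Eq. (3) gives

$$\Big(1-\frac1{\gamma_0J}\Big)u(\alpha)\le u_{d,J}\le u(\alpha).$$

Likewise, adding one clock to $A$ lowers $\gamma(A)$ by at most $1/(\gamma_0J)$. For fixed $c$ and large $J$ the minimizer is thus empty, and

$$\kappa=\frac{c\gamma_0}{u_{d,J}}\longrightarrow\frac{c\gamma_0}{u(\alpha)}\qquad(J\to\infty).$$
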